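# The Rate of Convergence of the Perturbative/Variational Approach to the Quantum Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esteve and Sierra proposed to approximate the ground state of a lattice Hamiltonian by a generalized Jastrow state whose operators are selected by perturbation theory. We determine how fast such states converge for the Ising model in a transverse field, in any dimension and for all fields down to and including the critical one. The best state of range $R$ misses the energy per site by $\exp(-2R/\xi+o(R))$, where $\xi$ is the correlation length. The ansatz built from the first $\nu$ perturbative orders converges exponentially throughout the disordered phase, and $\nu$ parameters suffice for this. Exponential convergence fails at the critical field. For the critical chain the error is $R^{-2}$ up to logarithmic factors.

## 1 Introduction

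A family of trial wave functions is useful if one can compute with it, and if enlarging it improves the answer at a known rate. Jastrow states meet the first requirement, since their norm is the partition function of a classical system in the same dimension. This paper concerns the second.

The perturbative/variational (P/V) method of Esteve and Sierra [1] writes the ground state as $e^U\psi_0$ and solves for $U$ order by order. It keeps the operators that appear up to order $\nu$ and treats their weights as variational parameters. The energy error is then of order $2\nu+2$ in the small coupling. For the Ising model in a transverse field, [1] worked out cases with $\nu\le2$, found good energies outside the perturbative region, and noted that the method weakens near criticality. The order-by-order estimate does not say what happens at fixed coupling as $\nu\to\infty$.

Exponential representations of the ground state are known to converge at sufficiently weak coupling. This goes back to Kirkwood and Thomas [2], with later developments in [3–5]. At larger couplings, correlator product states [6,7] and exponentiated perturbation theory [8] have been studied numerically. Conditional correlations have been identified as an obstacle to local representations of wave functions [9]. The closest rigorous work is that of Aizenman and Warzel [10]. They control conditional correlations of the Ising ground state in the whole disordered phase and deduce area-law bounds. We know of no earlier identification of the rate at which Jastrow energies converge.

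We identify this rate through matching upper and lower bounds. We also show that the perturbation series for $U$ can be resummed exactly up to the critical field. The lower bounds hold for arbitrary weights, so they cannot be evaded by better optimization.

Several of our tools are borrowed. The upper bounds rest on the inequality of Ding, Song and Sun [11]. The locality estimate (B.1) that we draw from it is of the kind found in [10] and, for classical models, in [12]. The passage from mixing to analyticity follows the ideas of Dobrushin and Shlosman [13]; see [14] for the classical Ising model. The resummation is in the spirit of Barvinok's interpolation [15], and the regrouping by boxes is that of the finite lattice method [16].

Section 2 sets up the method and proves three general estimates. Section 3 states the results, and Section 4 lists what remains open. The proofs that are specific to the Ising model are in four appendices.

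## 2 The Perturbative/Variational Method

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with distances and diameters measured in the maximum norm. Let $\mathbf e$ be the first unit vector. With Pauli matrices $X_x,Z_x$, the Hamiltonian is

$$H=-\lambda\sum_xX_x-\sum_{\langle xy\rangle}Z_xZ_y,\qquad\lambda>0. \tag{1}$$

States are functions of the eigenvalues $\sigma\in\{\pm1\}^\Lambda$ of the $Z_x$. The ground state $\psi$, of energy $E$, is unique and positive. We put $u=\log\psi$ and let $\psi_0$ be the constant function. Write $\sigma^x$ for $\sigma$ flipped at $x$, and

$$\nabla_xF(\sigma)=F(\sigma^x)-F(\sigma),\qquad \|F\|=\max_\sigma|F(\sigma)|,\qquad Z_A=\prod_{x\in A}Z_x .$$

With $g=1/\lambda$, the eigenvalue equation reads

$$\sum_xe^{\nabla_xu}+g\sum_{\langle xy\rangle}\sigma_x\sigma_y=-gE .$$

Expand $u=\text{const}+\sum_{n\ge1}g^nU_n$ near $g=0$, and use $\sum_x\nabla_xZ_A=-2|A|Z_A$. This gives $U_1=\frac14\sum_{\langle xy\rangle} Z_xZ_y$. For $n\ge2$, the coefficient of $Z_A$ in $U_n$ is $1/(2|A|)$ times its coefficient in

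$$\sum_x\sum_{k\ge2}\frac1{k!}\sum_{n_1+\dots+n_k=n}\nabla_xU_{n_1}\cdots\nabla_xU_{n_k}.$$

This is the recursion of [2], and it gives the operators used in [1] for the disordered phase. All factors of a product involve the site $x$. By induction, every $A$ occurring in $U_n$ lies in a connected graph with at most $n$ bonds.

We consider two families of trial states $\phi=e^U\psi_0$, where $U=\sum_A\alpha_AZ_A$ has real weights.

- The **ansatz of range $R$** allows all $A$ of diameter at most $R$.
- The **ansatz of level $\nu$**, which is that of [1], allows the $A$ occurring in $U_1,\dots,U_\nu$, with weights respecting the lattice symmetries. It has range at most $\nu$.

The error of a state is

$$\epsilon(\phi)=L^{-d}\left(\frac{\langle\phi,H\phi\rangle}{\langle\phi,\phi\rangle}-E\right).$$

Take the infimum over each family, and let $\varepsilon_R$ and $\varepsilon^{(\nu)}$ denote limit points as $L\to\infty$. All our bounds hold for every choice of limit points.

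For $\phi=f\psi$, the eigenvalue equation gives the standard identity

$$\langle\phi,(H-E)\phi\rangle=\frac\lambda2\sum_{x,\sigma}\psi(\sigma)\psi(\sigma^x)\,|f(\sigma^x)-f(\sigma)|^2. \tag{2}$$

**Lemma 1.** If $\|\nabla_x(U-u)\|\le\eta$ for all $x$, then $\epsilon(e^U\psi_0)\le2\lambda\sinh^2(\eta/2)$.

*Proof.* The summand in (2) equals $4\phi(\sigma)\phi(\sigma^x)\sinh^2\big(\frac12\nabla_x(U-u)\big)$, and $\sum_\sigma\phi(\sigma)\phi(\sigma^x)\le\langle\phi,\phi\rangle$. ∎

For the converse, fix all spins except those at $a$ and $b$, and define

$$K_{ab}=\log\frac{\psi_{++}\psi_{--}}{\psi_{+-}\psi_{-+}} .$$

**Lemma 2.** Let $L\ge2R+2$, and suppose that $\psi(\sigma^x)\le M\psi(\sigma)$ for all $x,\sigma$. Suppose also that $1-e^{-K_{ab}}\ge\kappa>0$ whenever $b=a+(R+1)\mathbf e$, for all values of the other spins. Then every state of range $R$ satisfies

$$\epsilon(\phi)\ge\frac{\lambda\kappa^2}{512M^4}.$$

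*Proof.* The four values of $(\sigma_a,\sigma_b)$ form a square. No term of $U$ contains both sites, so $\phi_{++}\phi_{--}=\phi_{+-}\phi_{-+}$. Hence $f_{++}f_{--}=e^{-K_{ab}}f_{+-}f_{-+}$.

Let $f_*$ be the largest $|f|$ on the square, and let $\delta$ be the largest $|f-f'|$ along one of its edges. If $\delta\le f_*/4$, then $|f|\ge f_*/2$ on the square, and

$$\kappa f_*^2/4\le|f_{++}f_{--}-f_{+-}f_{-+}|\le2f_*\delta .$$

So $\delta\ge\kappa f_*/8$, and this also holds when $\delta>f_*/4$.

The values of $\psi$ on the square differ by at most a factor $M^2$. Therefore

$$\sum_{\rm edges}\psi\psi'|f-f'|^2\ge\frac{\kappa^2}{256M^4}\sum_{\rm corners}|\phi|^2 .$$

Sum over the other spins and over $a$. Each site is counted twice, and (2) gives the claim. ∎

This proof also covers complex weights, and correlator product states with vanishing amplitudes.

The last estimate constructs a good state of range $R$. Let $\operatorname{osc}(R)$ be the maximum of $|\nabla_xu(\sigma)-\nabla_xu(\sigma')|$ over all $x$ and all $\sigma,\sigma'$ that agree within distance $R$ of $x$.

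**Lemma 3.** For $L>4R$ there is a translation invariant, spin-flip invariant $U$ of range $R$ with

$$\|\nabla_x(U-u)\|\le4^d(2R+1)^{4d}\operatorname{osc}(R).$$

*Proof.* Expand $u=\sum_AJ_An_A$, where $n_A=\prod_{y\in A}(1-\sigma_y)/2$. Let $U$ be the part with $\operatorname{diam}A\le R$. For $Q\subset\Lambda$ put $u_Q=\sum_{A\subset Q}J_An_A$. This is $u$ with the spins outside $Q$ set to $+1$.

Let $B$ be the cube of radius $R$ about $x$. Then $\|\nabla_x(u-u_B)\|\le\operatorname{osc}(R)$, and

$$\nabla_x(u_B-U)=\nabla_x\sum_Q\Phi_Q .$$

Here $Q$ runs over the rectangular boxes in $B$ of diameter greater than $R$, and $\Phi_Q$ collects the terms whose set $A$ has bounding box $Q$. There are at most $(2R+1)^{2d}$ such boxes.

A subset of $Q$ has bounding box $Q$ exactly when it meets all $2d$ faces. Two opposite faces $F,F'$ are more than $R$ apart. By inclusion–exclusion, $\Phi_Q$ is a signed sum of $4^{d-1}$ expressions

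$$u_P-u_{P\setminus F}-u_{P\setminus F'}+u_{P\setminus(F\cup F')} .$$

Each of these telescopes into at most $(2R+1)^{2d-2}$ values of $\pm\nabla_a\nabla_bu$, with $a\in F$ and $b\in F'$. Each such value is bounded by $\operatorname{osc}(R)$, which proves the estimate. Since $u$ is even under the global spin flip, we may replace $U$ by its even part. ∎

Simply cutting off $\nabla_xu$ at radius $R/2$ would lose a factor two in the exponent. The regrouping by boxes avoids this loss.

## 3 The Ising Model in a Transverse Field

### 3.1 General Considerations

Let $\lambda_c\in(0,\infty)$ be the supremum of the fields at which the ground state has a spontaneous magnetization. We use two published facts.

1. The spontaneous magnetization vanishes at $\lambda_c$. This is Theorem 1.1 of [18] for $d\ge2$, and is proved in [17,19] for $d=1$. The infinite-volume state is therefore unique for $\lambda\ge\lambda_c$. We write $G(x,t)$ for its imaginary-time correlation of $Z_0$ and $Z_x$.
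2. For $\lambda>\lambda_c$ one has $G(x,t)\le Ce^{-c(|x|+|t|)}$. This is Theorem 1.1 of [17].

Here and below, $c$ and $C$ are positive constants depending only on $d$ and $\lambda$.

By Griffiths' inequality, $G_n=G(n\mathbf e,0)$ is positive and supermultiplicative. It defines the correlation length through

$$\frac1\xi=-\lim_{n\to\infty}\frac1n\log G_n .$$

One has $\xi<\infty$ for $\lambda>\lambda_c$ and $\xi=\infty$ at $\lambda_c$ (Appendix A).

### 3.2 Disordered Phase

**Theorem 1.** For every $d\ge1$ and every $\lambda\ge\lambda_c$,

$$\lim_{R\to\infty}\frac1R\log\varepsilon_R=-\frac2\xi . \tag{3}$$

For $\lambda>\lambda_c$ one has, more precisely, $\varepsilon_R\le CR^{10d}e^{-2R/\xi}$ for large $R$.

Formula (3) is the nonperturbative counterpart of the $2\nu+2$ rule, with $e^{-1/\xi}$ in place of the coupling constant.

The ansatz of level $\nu$ is a restricted part of the ansatz of range $\nu$. It still converges exponentially.

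**Theorem 2.** Let $d\ge1$ and $\lambda>\lambda_c$.

(a) There is a complex neighbourhood of $[0,1/\lambda]$ to which all the functions $g\mapsto\nabla_xu(\sigma)$ extend holomorphically. The neighbourhood, and a bound on the extensions, are independent of $x$, $\sigma$ and large $L$.

(b) There are $\rho<1$ and real numbers $c_{n,\nu}$, independent of $L$, such that $U^{(\nu)}=\sum_{n\le\nu}c_{n,\nu}U_n$ satisfies

$$\|\nabla_x(U^{(\nu)}-u)\|\le C\rho^\nu .$$

Consequently

$$e^{-2\nu/\xi-o(\nu)}\le\varepsilon^{(\nu)}\le C\rho^{2\nu}. \tag{4}$$

The threshold is sharp. At $\lambda_c$, Theorem 1 gives $\varepsilon^{(\nu)}\ge e^{-o(\nu)}$. Since (b) is deduced from (a) alone, statement (a) is also false at $\lambda_c$.

### 3.3 The Chain: Ordered Phase and Critical Point

For $d=1$ one has $\lambda_c=1$, and $1/\xi=\log\lambda$ for $\lambda\ge1$ [19]. In the ordered phase, [1] uses exponentials of products of the $X_x$. We apply these to the symmetric reference state $|{\uparrow\cdots\uparrow}\rangle+|{\downarrow\cdots\downarrow}\rangle$ and define range and level as before.

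**Theorem 3.** Let $d=1$.

(a) For $\lambda>1$, $\varepsilon_R=\lambda^{-2R+o(R)}$. For $0<\lambda<1$, the ordered ansatz of range $R$ has error $\lambda^{2R+o(R)}$, and the ordered ansatz of level $\nu$ converges exponentially.

(b) At $\lambda=1$, for all large $R$,

$$cR^{-2}\le\varepsilon_R\le CR^{-2}(\log R)^3 .$$

## 4 Concluding Remarks

The convergence of Jastrow states in the disordered phase is governed by one physical quantity, the correlation length. The weakness near criticality seen in [1] is therefore shared by every finite-range choice of weights.

Our estimates also bear on the second route suggested in [1], in which the trial state is viewed as the exact ground state of a nearby Hamiltonian. The positive vector $e^{U^{(\nu)}}\psi_0$ is the ground state of

$$H+\lambda\sum_x\big(e^{\nabla_xU^{(\nu)}}-e^{\nabla_xu}\big).$$

For every $\lambda>\lambda_c$, this differs from $H$ by $O(\rho^\nu)$ per site.

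Some questions remain open. We have not treated the ordered phase for $d\ge2$. At $\lambda_c$ in those dimensions we exclude exponential convergence, but we do not find the power law. The exact rate in the level $\nu$ is only bracketed by (4).

## Appendix A: The Space-Time Representation

Give the bond term in (1) a coefficient $J$. We take $J=1$ except in Appendix C, where $0\le J\le1$.

Fix integers $N,T$ and put $\delta=1/N$. Consider classical spins $s_{x,t}=\pm1$, with $x\in\Lambda$ and $t\in\delta\mathbb Z\cap[-T,T]$. The coupling is $J\delta$ between spatial neighbours and $-\frac12\log\tanh(\lambda\delta)$ between consecutive times. The ends are free.

With $V=\sum_{\langle xy\rangle} Z_xZ_y$, the law of the spins at time $0$ is proportional to

$$e^{\delta JV(\sigma)}\Big[\big(e^{\delta\lambda\sum X_x}e^{\delta JV}\big)^{NT}\psi_0\Big](\sigma)^2 .$$

It converges to the normalized $\psi^2$ as $N\to\infty$ and then $T\to\infty$. We call this "the limit".

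A *pinning* fixes the values of an arbitrary set of spins. Pinned models are ferromagnets in a field, so they obey the FKG inequality.

Let $D(r,h)$ be the box $|x|\le r$, $|t|\le h$. Let $m_N(r,h)$ be the magnetization at its centre when all outside spins are $+1$, and put $m=\lim_Nm_N$. By Griffiths' inequalities, $m$ decreases in $r$ and $h$. Its limit is the spontaneous magnetization.

We use two inequalities for finite ferromagnets.

**Ding–Song–Sun** ([11], Theorem 1.1). For arbitrary fields $b$, possibly infinite, and finite fields $b'\ge0$,

$$\langle s_v\rangle_{b+b'}-\langle s_v\rangle_{b-b'}\le\langle s_v\rangle_{b'}-\langle s_v\rangle_{-b'} .$$

We apply it in the following form. Under any pinning inside a region, change the outside spins from all $-1$ to all $+1$. The probability of $s_v=1$ then rises by at most the plus-boundary magnetization at $v$ of the *unpinned* region.

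**Simon–Lieb** (in the form of [20], Lemma 2.7). In zero field, for $o\in D$ and $z\notin D$,

$$\langle s_os_z\rangle\le\sum_{v\in D,\,w\notin D}\tanh(J_{vw})\,\langle s_os_v\rangle^{\rm free}_D\,\langle s_ws_z\rangle .$$

Contract the plus boundary to the vertex $z$, bound $\tanh$ by $1$ on time bonds, and let $N\to\infty$. This gives

$$m(r,h)\le S(r,h),\qquad m(r+r'+1,h+h'+1)\le S(r,h)\,m(r',h'), \tag{A.1}$$

where

$$S(r,h)=2\sum_{|x|\le r}G_D(x,h)+\sum_{|x|=r}n_x\int_{-h}^hG_D(x,t)\,dt .$$

Here $G_D\le G$ is the free two-point function of $D(r,h)$, and $n_x\le d$ counts the neighbours of $x$ outside the cube.

**Lemma 4.** For $\lambda>\lambda_c$ and $r\ge1$, one has $m(r,r)\le Ce^{-cr}$ and $m(r,\infty)\le Cr^de^{-r/\xi}$. At $\lambda_c$ one has $\xi=\infty$.

*Proof.* Supermultiplicativity gives $G_n\le e^{-n/\xi}$. Griffiths' inequality and a reflection give $G(x,t)^2\le G_{2|x_1|}$, and likewise for the other coordinates. Hence

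$$G(x,t)\le e^{-|x|/\xi}.$$

For $\lambda>\lambda_c$, combine this with fact 2 of Section 3.1. We obtain $\int G(x,t)\,dt\le Cre^{-r/\xi}$ for $|x|=r$. Both bounds now follow from (A.1).

Suppose that $\xi<\infty$ at $\lambda_c$. Since $G(x,h)\le m(h-1,h-1)\to0$, dominated convergence gives $\sum_xG(x,h)\to0$. Choosing $h$ and then $r$ large, we get $S(r,h)<1$. By continuity this also holds at some $\lambda<\lambda_c$. There (A.1) forces the spontaneous magnetization to vanish, which is a contradiction. ∎

**Lemma 5.** Let $h\ge0$ be an integer, and fix all spins off the segment $\{x\}\times(-1,h+1)$. Then each value of $s_{x,0}$ has probability at least $p>0$ when $h=0$. For $h\ge1$,

$$\operatorname{Cov}(s_{x,0},s_{x,h})\ge c_h>0 .$$

The constants do not depend on $N$, $T>h+1$, $L$, $J\in[0,1]$ or the fixed spins. They are locally uniform in $\lambda$.

*Proof.* The joint law is proportional to $a_iP_{ij}b_j$. The matrix $P$ is a product of factors $e^{\delta\lambda X}$ and $e^{\delta\beta Z}$ with $|\beta|\le2d$. So $\det P=1$, and the entries of $P$ are at most $e^{(\lambda+2d)h}$.

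The numbers $a_i,b_j$ are entries of similar products over unit time. They lie between $e^{-2d}\sinh\lambda$ and $e^{\lambda+2d}$. For $h=0$, $P$ is the identity and the first claim follows. The covariance equals

$$\frac{4a_+a_-b_+b_-\det P}{\big(\sum_{ij}a_iP_{ij}b_j\big)^2},$$

which gives the second. ∎

In particular, Lemma 2 applies with $M=p^{-1/2}$.

## Appendix B: The Exact Rate in the Disordered Phase

We prove Theorem 1.

**Upper bound.** Let $q(\sigma)\in[p,1-p]$ be the probability under $\psi^2$ that $\sigma_x=1$, given the other spins. Then

$$\nabla_xu=-\tfrac12\sigma_x\log\frac q{1-q}.$$

Let $\sigma$ and $\sigma'$ agree within distance $r$ of $x$. In the space-time model they define the same pinning inside the box $D(r,h)$ centred at $(x,0)$. By FKG, both conditional probabilities lie between those for minus and plus spins outside this box. By Ding–Song–Sun, they differ by at most $m_N(r,h)$. Take the limit and then let $h\to\infty$. For $L>2r+2$ we obtain

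$$\operatorname{osc}(r)\le m(r,\infty)/p. \tag{B.1}$$

For $\lambda>\lambda_c$, Lemmas 1, 3 and 4 now give $\varepsilon_R\le CR^{10d}e^{-2R/\xi}$. At $\lambda_c$, the upper bound in (3) only requires $\varepsilon_R$ to be bounded, which is clear.

**Lower bound.** Let $b=a+(R+1)\mathbf e$. Pin all spins at time $0$, other than those at $a$ and $b$, to arbitrary values. Covariances below refer to this pinned model. We bound the covariance of $s_{a,0}$ and $s_{b,0}$ along a path that rises away from the pinned plane, travels parallel to it, and comes back.

For three unpinned vertices, conditioning on the middle one gives

$$\operatorname{Cov}(s_v,s_y)=\mathbb E\operatorname{Cov}(s_v,s_y\mid s_w)+\frac{\operatorname{Cov}(s_v,s_w)\operatorname{Cov}(s_w,s_y)}{\operatorname{Var}s_w}.$$

By FKG and $\operatorname{Var}s_w\le1$,

$$\operatorname{Cov}(s_v,s_y)\ge\operatorname{Cov}(s_v,s_w)\operatorname{Cov}(s_w,s_y). \tag{B.2}$$

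*Vertical steps.* Condition on the spins off the segment $\{a\}\times(-1,h+1)$. The conditional means of $s_{a,0}$ and $s_{a,h}$ are increasing functions of these spins, so they are positively correlated. Lemma 5 therefore gives $\operatorname{Cov}(s_{a,0},s_{a,h})\ge c_h$. The same holds at $b$.

*Horizontal steps.* Fix an integer $\ell\ge1$ and take $h>\ell+1$. Let $v,w$ be points at time $h$ separated by $j\mathbf e$, with $1\le j\le\ell$. The box $D(h-1,h-1)$ centred at $v$ contains no pinned spin. Put $m'=m(h-1-\ell,h-1)$.

By FKG, the state in this box with any boundary condition, including the free one, can be coupled monotonically below the plus state. In the limit, the two disagree at $v$ with probability at most $m'$, and likewise at $w$. So $\langle s_vs_w\rangle$ is within $4m'$ of its plus value. The same is true of $G_j$, which lies between the free and plus values. Also $|\langle s_v\rangle|,|\langle s_w\rangle|\le m'$. Hence, in the limit,

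$$\operatorname{Cov}(s_v,s_w)\ge G_j-9m' .$$

For $\lambda\ge\lambda_c$ we have $m'\to0$ as $h\to\infty$. Fix $h=h(\ell)$ so that the right side is at least $G_j/2$ for all $j\le\ell$.

*Conclusion.* Write $R+1=k\ell+j$ with $1\le j\le\ell$, and apply (B.2) along the path. For large $L$ and every pinning,

$$\operatorname{Cov}_{\psi^2}(\sigma_a,\sigma_b\mid\text{other spins})\ge c(\ell)\,(G_\ell/2)^{R/\ell},$$

with $c(\ell)>0$ independent of $R$.

If $p_{\pm\pm}$ are the four conditional probabilities, the left side equals $4p_{++}p_{--}(1-e^{-2K_{ab}})$. Thus $K_{ab}>0$, and the left side is at most $2(1-e^{-K_{ab}})$. Lemma 2 gives

$$\liminf_{R\to\infty}\frac1R\log\varepsilon_R\ge\frac2\ell\log\frac{G_\ell}2 .$$

Letting $\ell\to\infty$ proves (3). ∎

## Appendix C: Resummation of the Perturbative Solution

We prove Theorem 2. Fix $\lambda>\lambda_c$ and vary $J$, so that $g=J/\lambda$.

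Divide the space-time spins into blocks $\{x\}\times[k,k+1)$, intersected with the time range. For a block $v$, let $B$ be the union of the blocks within distance $r$ of $v$. Let $\partial B$ consist of those at distance $r+1$. Their number is at most

$$n=(2r+3)^{d+1}-(2r+1)^{d+1}=O(r^d).$$

We take $L\ge2r+3$, and write $\|\cdot\|_1$ for the $\ell^1$ norm of a measure.

**Step 1: real couplings.** Let $0\le J\le1$ and fix any pinning. Let $\pi_0(\cdot|\zeta)$ be the law of block $v$ given the configuration $\zeta$ on $\partial B$. We claim that

$$\|\pi_0(\cdot|\zeta)-\pi_0(\cdot|\zeta')\|_1\le\vartheta:=C_1m_N(r-1,r-1), \tag{C.1}$$

where $m_N$ is taken at $J=1$ and $C_1$ depends only on $d$.

Couple the state in $B$ with boundary condition $\zeta$ monotonically below the state with plus spins outside $B$, keeping the pinning inside $B$. By Ding–Song–Sun, each spin adjacent to $v$ disagrees with probability at most $m_N(r-1,r-1)$. We have used here that lowering $J$, or cutting the box at $\pm T$, can only lower the plus magnetization.

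The block has at most two neighbouring spins in the time direction and $2dN$ in the spatial directions. Suppose the former agree and $j$ of the latter disagree. Then the two conditional laws of the block have a density ratio between $e^{-4\delta j}$ and $e^{4\delta j}$. Since $\delta j\le2d$, their distance is at most a $d$-dependent constant times $\delta j$. If a time neighbour disagrees, the distance is at most $2$. Taking expectations, and doing the same for $\zeta'$, proves (C.1).

By Lemma 4 we can fix $r$ so that $n\vartheta\le1/4$ for all large $N$.

**Step 2: complex couplings.** Replace $J$ by $J+z$. For a pinning $\tau$, let $\Xi^\tau(z)$ be the partition function and $\mu_z^\tau$ the normalized complex measure. As long as no $\Xi^\tau(z)$ vanishes, define

$$\Delta(z)=\max_{\tau,v}\big\|(\mu^\tau_z-\mu^\tau_0)|_v\big\|_1 ,$$

where $|_v$ denotes the marginal on block $v$.

Pinning blocks one at a time shows that the marginals on any $k$ blocks satisfy

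$$\|\mu_z^\tau\|_1\le(1+\Delta)^k,\qquad\|\mu_z^\tau-\mu_0^\tau\|_1\le(1+\Delta)^k-1. \tag{C.2}$$

Given $\zeta$, the complex measure in $B$ has density $e^{zW}/\langle e^{zW}\rangle$ with respect to the real one. Here $W$ is $\delta$ times the sum of the spatial bond products touching $B$, so $|W|\le2d(2r+1)^{d+1}$. Its marginal $\pi_z$ on $v$ therefore satisfies $\|\pi_z-\pi_0\|_1\le C_2|z|$ for $|z|\le z_0$. The constants $C_2$ and $z_0$ depend only on $d$ and $r$.

Now decompose over $\zeta$. The difference $\mu_z^\tau-\mu_0^\tau$ has total mass zero, so for any fixed $\zeta_0$,

$$(\mu_z^\tau-\mu_0^\tau)|_v=\sum_\zeta\mu_z^\tau(\zeta)\,(\pi_z-\pi_0)(\cdot|\zeta)+\sum_\zeta(\mu_z^\tau-\mu_0^\tau)(\zeta)\,\big[\pi_0(\cdot|\zeta)-\pi_0(\cdot|\zeta_0)\big].$$

By (C.1) and (C.2),

$$\Delta\le C_2|z|(1+\Delta)^n+\vartheta\big[(1+\Delta)^n-1\big].$$

If $\Delta\le1/n$, then $(1+\Delta)^n\le3$ and $(1+\Delta)^n-1\le2n\Delta$. We conclude that

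$$\Delta\le1/n\quad\Longrightarrow\quad\Delta\le6C_2|z|. \tag{C.3}$$

Choose $0<z_*\le z_0$ with $6C_2z_*<\min(1/n,\,p/2)$, and move $z$ along a ray from $0$. While $\Delta\le1/n$, the first bound in (C.2), applied to all blocks of the finite system, bounds every logarithmic derivative of $\Xi^\tau$. So no partition function can reach zero. Thus $\Delta$ remains continuous, and by (C.3) it cannot reach $1/n$ for $|z|\le z_*$.

Hence throughout this disc all $\Xi^\tau$ are nonzero and $\Delta<p/2$.

**Step 3: the limit.** Pin all spins at time $0$ except the one at $x$. Let $q_\pm$ be the complex probabilities of its two values. On the $z_*$-neighbourhood of $J\in[0,1]$, Step 2 and Lemma 5 give $\operatorname{Re}q_\pm\ge p/2$ and $|q_\pm|\le2$.

With principal logarithms, the function

$$\tfrac12\big(\log q_{-\sigma_x}-\log q_{\sigma_x}\big)$$

is therefore holomorphic and bounded there, uniformly in $x,\sigma,T,L$ and large $N$. For $J\in[0,1]$ it converges to $\nabla_xu(\sigma)$ in the limit. Vitali's theorem proves part (a), on the $(z_*/\lambda)$-neighbourhood $\Omega$ of $[0,1/\lambda]$.

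**Step 4: resummation.** Let $\chi$ be the conformal map from the unit disc onto $\Omega$ with $\chi(0)=0$ and $\chi'(0)>0$. It has real coefficients, and $\chi(\rho)=1/\lambda$ for some $\rho\in(0,1)$. Put

$$c_{n,\nu}=\sum_{k=n}^\nu\rho^k\,[y^k]\,\chi(y)^n ,$$

where $[y^k]$ extracts a Taylor coefficient.

Regard $\nabla_xu$ as a function of $y$ through $g=\chi(y)$. Its Taylor polynomial of degree $\nu$, evaluated at $y=\rho$, is $\nabla_xU^{(\nu)}$. Cauchy's estimates bound the remainder by $C\rho^{\nu+1}/(1-\rho)$.

Lemma 1 now gives the upper bound in (4). The lower bound follows from Theorem 1, because level $\nu$ implies range at most $\nu$. ∎

## Appendix D: Calculations for the Chain

We prove Theorem 3.

**Part (a).** The first statement is Theorem 1. On the sector $\prod X_x=1$, which contains the ground state, Kramers–Wannier duality is a unitary map with

$$X_x\mapsto Z_xZ_{x+1},\qquad Z_{x-1}Z_x\mapsto X_x .$$

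It sends $H(\lambda)$ to $\lambda H(1/\lambda)$ and the ordered reference state to a multiple of $\psi_0$. It sends the ordered ansatz of range $R-1$ onto the even part of the disordered ansatz of range $R$, and it preserves perturbative orders. Our upper bounds use even operators $U$, so Theorems 1 and 2 carry over.

**Part (b), upper bound.** Let $\lambda=1+\beta$ with $0<\beta\le1/2$. The one-particle energies of the open chain are twice the singular values of the bidiagonal matrix with entries $\lambda$ and $1$ [19]. The gap is thus at least $2\beta$, and $G(x,t)\le e^{-2\beta|t|}$.

We also have $G(x,t)\le\lambda^{-|x|}$. Using the geometric mean of these two bounds in (A.1) gives

$$m(R,\infty)\le4\lambda^{-R/2}/\beta .$$

Take $\beta=40(\log R)/R$. By (B.1) and Lemmas 1 and 3, some state of range $R$ has error $O(R^{-10})$ for $H(1+\beta)$.

Evaluate $H(1)=2H(1+\beta)-H(1+2\beta)$ in this state. The result is

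$$\varepsilon_R\le O(R^{-10})+2e_0(1+\beta)-e_0(1)-e_0(1+2\beta),$$

where the exact energy per site [19] is

$$e_0(\lambda)=-\frac1\pi\int_0^\pi\sqrt{1+\lambda^2+2\lambda\cos k}\;dk .$$

For $1<\lambda\le2$,

$$|e_0''(\lambda)|=\frac1\pi\int_0^\pi\frac{\sin^2k\;dk}{(1+\lambda^2+2\lambda\cos k)^{3/2}}\le C\log\frac2{\lambda-1}.$$

The second difference is therefore $O(\beta^2\log(1/\beta))=O(R^{-2}\log^3R)$.

**Part (b), lower bound.** Take states of range $R$ whose errors tend to $\varepsilon=\varepsilon_R$ along a sequence $L\to\infty$. Average them over translations and pass to a weak limit $\omega$. This state has energy $-4/\pi+\varepsilon$ per site.

*A vanishing correlation.* Let $O_1,O_2$ be Hermitian operators with purely imaginary matrix elements, supported on intervals more than $R$ apart. Then

$$\omega(O_1O_2)=0. \tag{D.1}$$

Indeed, once the spins outside the two intervals are fixed, each trial state is a product of two real vectors. An imaginary Hermitian matrix has zero expectation in a real vector.

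*Few excitations.* Introduce Majorana operators by

$$X_x=i\gamma_{2x}\gamma_{2x+1},\qquad Z_xZ_{x+1}=i\gamma_{2x+1}\gamma_{2x+2},$$

and let $\omega$ vanish on odd monomials. The matrix $\Gamma_{jl}=\omega(\gamma_j\gamma_l)$ satisfies $0\le\Gamma\le2$ and $\Gamma+\Gamma^T=2$. It is invariant under a shift by two. Hence

$$\bar\Gamma_{jl}:=\tfrac12(\Gamma_{jl}+\Gamma_{j+1,l+1})=\int_{-\pi}^\pi n(k)e^{ik(l-j)}\frac{dk}{2\pi},$$

with $n\ge0$ and $n(k)+n(-k)=2$. Moreover $\Gamma\le2\bar\Gamma$. The energy per site is $-2i\bar\Gamma_{01}$, which gives

$$\varepsilon=\frac2\pi\int_0^\pi n(k)\sin k\,dk .$$

For real $f$, write $\hat f(k)=\sum_j f_je^{ikj}$ and

$$\gamma(f)=\sum_j f_j\gamma_j=a(f)+a(f)^*,$$

where $a(f)$ is the part with frequencies in $(0,\pi)$. The operators $a(f)$ anticommute with each other, and

$$\omega\big(a(f)^*a(f)\big)\le\frac1\pi\int_0^\pi n|\hat f|^2\,dk\le\frac\varepsilon2\sup_{0<k<\pi}\frac{|\hat f(k)|^2}{\sin k}. \tag{D.2}$$

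*Test functions.* Let $F_1=1_{[0,1)}-1_{[1,2)}$. Let $F_2,F_3,F_4$ be its translates by $2$, $5$ and $7$. Put $f_\alpha(2x)=R^{-1/2}F_\alpha(x/R)$ for $\alpha=1,2$, and $f_\alpha(2x+1)=R^{-1/2}F_\alpha(x/R)$ for $\alpha=3,4$. All other values are zero.

Then $\sum_j f_\alpha(j)^2=2$ and

$$|\hat f_\alpha(k)|=\frac{2\sin^2(kR)}{\sqrt R\,|\sin k|}.$$

Since $|\sin kR|\le R|\sin k|$, the right side of (D.2) is at most $2\varepsilon R^2$.

A product of two distinct Majorana operators of the same parity is a real matrix. So (D.1) applies to $O_1=i\gamma(f_1)\gamma(f_2)$ and $O_2=i\gamma(f_3)\gamma(f_4)$, which are supported on $[0,4R)$ and $[5R,9R)$.

Normal order the product $O_1O_2$. Every nonconstant term begins with some $a^*$ or ends with some $a$. By Cauchy–Schwarz and (D.2), its expectation is $O(R\sqrt\varepsilon)$. The constant term is $w_{13}w_{24}-w_{14}w_{23}$, where $w_{\alpha\alpha'}=\{a(f_\alpha),a(f_{\alpha'})^*\}$ and we have used $w_{12}=w_{34}=0$. For $\alpha\le2<\alpha'$,

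$$w_{\alpha\alpha'}=\frac2{i\pi}\sum_{j,l}\frac{f_\alpha(j)f_{\alpha'}(l)}{l-j}\;\xrightarrow[R\to\infty]{}\;\frac{I_{\alpha\alpha'}}{i\pi},\qquad I_{\alpha\alpha'}=\iint\frac{F_\alpha(s)F_{\alpha'}(t)}{t-s}\,ds\,dt .$$

*The constant term is nonzero.* Use $1/(t-s)=\int_0^\infty e^{-y(t-s)}dy$, and put

$$W(y)=\int F_1(s)e^{ys}ds\int F_3(t)e^{-yt}dt .$$

This function is negative for $y>0$. We have

$$I_{13}=I_{24}=\int_0^\infty W\,dy,\qquad I_{14}=\int_0^\infty We^{-2y}dy,\qquad I_{23}=\int_0^\infty We^{2y}dy .$$

The strict Cauchy–Schwarz inequality gives $I_{13}I_{24}<I_{14}I_{23}$.

The constant term thus stays bounded away from zero as $R\to\infty$. By (D.1) it is also $O(R\sqrt\varepsilon)$. Therefore $\varepsilon\ge cR^{-2}$ for large $R$. ∎
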